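\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\DeclareMathOperator{\Top}{Top}
\newcommand{\down}{{\downarrow}}

\title{Long bispindles and oriented cycles in strongly connected digraphs\\ with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The bispindle $B(k_1,k_2;k_3)$ consists of two $(x,y)$-dipaths of lengths $k_1$ and $k_2$ and one $(y,x)$-dipath of length $k_3$, no two of which share an internal vertex. Cohen, Havet, Lochet and Lopes conjectured that a subdivision of it appears in every strongly connected digraph of large enough chromatic number. They proved this for $k_2=1$, with a superexponential bound. We prove the whole conjecture with a linear bound: for $k\geq 2$, chromatic number greater than $18k-12$ forces a subdivision of $B(k,k;k)$. We then show that chromatic number greater than $9n$ forces a subdivision of every oriented cycle of order $n$, which proves a conjecture of Cohen, Havet, Lochet and Nisse. Both bounds are optimal up to a constant factor.
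\end{abstract}

\section{Introduction}

To colour a digraph $D$ is to colour its underlying graph, and $\chi(D)$ is the least number of colours in a proper colouring. We write {\it dipath} for directed path and {\it strong} for strongly connected.

By the theorem of Gallai~\cite{Gal68} and Roy~\cite{Roy67}, every digraph $D$ has a dipath on $\chi(D)$ vertices. For strong digraphs, Bondy obtained a cyclic version.

\begin{theorem}[Bondy~\cite{Bon76}]\label{thm:bondy}
A strong digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$.
\end{theorem}

A {\it subdivision} of a digraph $F$ is obtained by replacing the arcs of $F$ with internally disjoint dipaths having the same ends and the same direction. Theorem~\ref{thm:bondy} thus says that, in strong digraphs, large chromatic number forces a subdivision of any given directed cycle. It has been conjectured that the orientation of the cycle is irrelevant.

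\begin{conjecture}[Cohen, Havet, Lochet and Nisse~\cite{CHLN}]\label{conj:cycle}
Given an oriented cycle $C$, the strong digraphs containing no subdivision of $C$ have bounded chromatic number.
\end{conjecture}

The known cases concern cycles with few {\it blocks} (maximal directed subpaths). For two blocks of lengths $k$ and $\ell$, the bound $O((k+\ell)^4)$ of~\cite{CHLN} was lowered to a quadratic one by Kim et al.~\cite{KKMP} and to a linear one by Zheng et al.~\cite{ZLWC}. Cycles with four blocks of lengths $k,1,\ell,1$ were settled by Al-Mniny and Zayat~\cite{AZ}, and cycles with six blocks of lengths $k,1,1,1,1,1$ by Ayoub et al.~\cite{AZA}.

\medskip

Directed cycles and cycles with two blocks have a common generalisation. A {\it $(p+q)$-bispindle} is formed by $p$ dipaths from a vertex $x$ to a vertex $y$ and $q$ dipaths from $y$ to $x$, no two sharing an internal vertex. Cohen, Havet, Lochet and Lopes~\cite{CHLL} constructed strong digraphs of arbitrarily large chromatic number with neither a $(3+0)$-bispindle nor a $(2+2)$-bispindle. This leaves the $(2+1)$-bispindles. We write $B(k_1,k_2;k_3)$ for the one whose $(x,y)$-dipaths have lengths $k_1$ and $k_2$ and whose $(y,x)$-dipath has length $k_3$.

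\begin{conjecture}[Cohen, Havet, Lochet and Lopes~\cite{CHLL}]\label{conj:bisp}
For all positive integers $k_1,k_2,k_3$, there is a least integer $g(k_1,k_2,k_3)$ such that each strong digraph $D$ with $\chi(D)\geq g(k_1,k_2,k_3)$ contains a subdivision of $B(k_1,k_2;k_3)$.
\end{conjecture}

The main theorem of~\cite{CHLL} is the case $k_2=1$, in the form $g(k,1,k)\leq k^{O(k)}$. Al-Mniny~\cite{AlM} later settled the case $k_3=1$ by showing that $g(k_1,k_2,1)=O((k_1+k_2)^2)$. In both results, one of the three dipaths may be a single arc. Our main result removes this restriction and makes the bound linear.

\begin{theorem}\label{th:main}
Let $k\geq 2$ be an integer. Every strong digraph $D$ with $\chi(D)>18k-12$ contains a subdivision of $B(k,k;k)$.
\end{theorem}

A subdivision of $B(k_1,k_2;k_3)$ has at least $k_1+k_2+k_3-1$ vertices, so a complete digraph of smaller order contains none. Hence Conjecture~\ref{conj:bisp} holds, and
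$$k_1+k_2+k_3-1\ \leq\ g(k_1,k_2,k_3)\ \leq\ 18\max\{k_1,k_2,k_3,2\}-11 .$$
In particular $g(k_1,k_2,k_3)=\Theta(k_1+k_2+k_3)$. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:cycles} we use the same strategy to prove Conjecture~\ref{conj:cycle}, again with a bound of the right order.

\begin{theorem}\label{th:cycle}
Let $C$ be an oriented cycle of order $n$. Every strong digraph $D$ with $\chi(D)>9n$ contains a subdivision of $C$.
\end{theorem}

The strategy adapts the classical breadth-first levelling of a connected graph. Distance levels are of little use in a digraph, since an arc may go back any number of levels. Instead, we grow a strong subdigraph, absorbing at each step its out-neighbours or in-neighbours together with dipaths that keep it strong. Arcs then join nearby layers only, so it suffices to colour one layer. Inside a layer, the earlier layers provide the return dipath that closes the subdivision.

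Several tools come from earlier work. Contraction of strong subdigraphs is used for these problems in~\cite{CHLL,KKMP}. Final trees are those of El~Sahili and Kouider~\cite{EK} (see also~\cite{AHT}), and maximal acyclic subdigraphs are familiar from the proof of the Gallai--Roy theorem. Bounding degrees by means of crossing chords, as in Claims~\ref{cl:cross} and~\ref{cl:spine}, follows the treatment of Hamiltonian digraphs in~\cite{CHLN,KKMP,AG}.

\medskip

We do not determine $g$ exactly: for $B(k,k;k)$, our upper and lower bounds differ by a factor of almost $6$.

\begin{question}\label{q:exact}
Is $g(k_1,k_2,k_3)\leq k_1+k_2+k_3$ whenever $\max\{k_1,k_2\}\geq 2$?
\end{question}

Already for $k_3=1$, a positive answer would come within one colour of the bound for cycles with two blocks asked for by Addario-Berry, Havet and Thomass\'e~\cite{AHT}.

\section{Definitions and preliminaries}

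Undefined terms are as in~\cite{BoMu}. Digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed. Two vertices are {\it adjacent}, or {\it neighbours}, if an arc joins them in either direction. The {\it length} of a path is its number of arcs, and $P\odot Q$ is the concatenation of the paths $P$ and $Q$. A digraph with no subdivision of $F$ is {\it $F$-subdivision-free}. The {\it converse} of a digraph is obtained by reversing all its arcs. Note that $B(k,k;k)$ is isomorphic to its converse.

Let $R$ be a set of vertices of a digraph $D$. We write $\chi(R)$ for $\chi(D[R])$, and call $R$ {\it strong} if $D[R]$ is strong. The set of vertices outside $R$ having an in-neighbour (resp.\ out-neighbour) in $R$ is denoted by $N^+(R)$ (resp.\ $N^-(R)$). The digraph $D/R$ is obtained by identifying the vertices of $R$, deleting loops and merging parallel arcs.

\begin{lemma}\label{lem:layers}
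Let $R_0\subseteq R_1\subseteq\cdots$ be sets with union $V(D)$ such that, for all $i$, every neighbour of a vertex of $R_i$ lies in $R_{i+p}$. If each of the layers $R_0,\ R_1\setminus R_0,\ R_2\setminus R_1,\dots$ has chromatic number at most $c$, then $\chi(D)\leq (p+1)c$.
\end{lemma}

\begin{proof}
The ends of an arc lie in layers whose indices differ by at most $p$. Use $p+1$ disjoint sets of $c$ colours cyclically on the layers.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $k\geq 2$ and let $R$ be a strong set in a $B(k,k;k)$-subdivision-free digraph $D$. Then $D/R$ is $B(k,k;k)$-subdivision-free.
\end{lemma}

\begin{proof}
Suppose that $D/R$ contains a subdivision $F$ of $B(k,k;k)$. Then $F$ contains the vertex $r$ corresponding to $R$. Passing to the converses if necessary, we may assume that $r$ has in-degree $1$ and out-degree $1$ or $2$ in $F$. Replace each arc of $F$ at $r$ by a corresponding arc of $D$, and let $p\in R$ be the head of the entering arc. In a spanning out-tree of $D[R]$ with root $p$, take the dipaths from $p$ to the tails of the leaving arcs. Substituting their union for $r$ gives a $(2+1)$-bispindle in $D$, and none of the three dipaths has become shorter. This is a contradiction.
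\end{proof}

Let $T$ be an in-tree with root $r$. We write $T[v,u]$ for the $(v,u)$-dipath of $T$, when there is one. In that case $u$ is an {\it ancestor} of $v$ and $v$ is a {\it descendant} of $u$; we allow $u=v$. The {\it depth} $h(v)$ is the length of $T[v,r]$. A {\it leaf} is a vertex other than $r$ with no in-neighbour in $T$. A spanning in-tree $T$ of $D$ is {\it final} if, for every arc $uv$ of $D$, either $h(u)>h(v)$ or $u$ is an ancestor of $v$. Observe that vertices of equal depth in a final in-tree are not adjacent. The next lemma is well known.

\begin{lemma}\label{lem:final}
Every vertex $r$ of a strong digraph is the root of a final in-tree.
\end{lemma}

\begin{proof}
Take a spanning in-tree with root $r$ for which the sum of the depths is maximum. Suppose that an arc $uv$ has $h(u)\leq h(v)$ and that $u$ is not an ancestor of $v$. Replacing the tree arc leaving $u$ by $uv$ gives an in-tree in which the descendants of $u$ are deeper and all other depths are unchanged, a contradiction.
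\end{proof}

\section{$B(k,k;k)$}\label{sec:main}

In this section we prove Theorem~\ref{th:main}. We first colour a special kind of digraph, and then show that every strong digraph can be cut into layers of this kind.

\subsection{Funnels}

A {\it funnel} with root $r$ is a digraph $H$ equipped with a final in-tree $T$ rooted at $r$, all of whose leaves are out-neighbours of $r$ in $H$.

\begin{lemma}\label{lem:funnel}
Let $k\geq 2$ and let $H$ be a $B(k,k;k)$-subdivision-free funnel with root $r$. Then $\chi(H-r)\leq 6k-4$.
\end{lemma}

\begin{proof}
An arc $uv$ is {\it descending} if $h(u)>h(v)$, and a dipath is {\it descending} if all its arcs are. For $S\subseteq V(H-r)$ and $v\in S$, let $\lambda_S(v)$ be the maximum number of vertices of a descending dipath of $H[S]$ ending at $v$. The function $\lambda_S$ increases strictly along descending arcs. If an arc $uv$ is not descending, then $u$ is an ancestor of $v$ and $T[v,u]$ is a descending dipath. This gives the following.
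\begin{itemize}
\item[(a)] If $S$ contains every dipath of $T$ whose ends are in $S$, then $\lambda_S$ is a proper colouring of $H[S]$.
\end{itemize}
Set $\lambda=\lambda_{V(H-r)}$. A longest descending dipath ending at a vertex $v\neq r$ starts at a leaf, since otherwise an arc of $T$ would extend it. Adding the arc from $r$ to this leaf, we obtain the following.
\begin{itemize}
\item[(b)] For each $v\neq r$, there is an $(r,v)$-dipath $I_v$ of length $\lambda(v)$ whose internal vertices are all deeper than $v$.
\end{itemize}

We partition $V(H-r)$ into three sets:
\begin{align*}
Z&=\{v \mid 1\leq h(v)\leq 2k-2\},\\
A&=\{v \mid h(v)\geq 2k-1 \text{ and } \lambda(v)\leq k-1\},\\
M&=\{v \mid h(v)\geq 2k-1 \text{ and } \lambda(v)\geq k\}.
\end{align*}
By (a), $\lambda$ is a proper colouring of $H-r$, so $\chi(A)\leq k-1$. For each vertex $z$ of depth $k$, let $M_z$ be the set of descendants of $z$ in $M$. These sets partition $M$.

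\begin{claim}\label{cl:apart}
If $z\neq z'$, then no arc joins $M_z$ and $M_{z'}$.
\end{claim}

\begin{subproof}
Suppose that $uv$ is an arc with $u\in M_z$ and $v\in M_{z'}$. Since $u$ is not an ancestor of $v$, this arc is descending. Let $y$ be the first common vertex of $T[u,r]$ and $T[v,r]$. Then $h(y)\leq k-1$, so $T[u,y]$ and $(u,v)\odot T[v,y]$ have length at least $k$. By (b), these two dipaths and $T[y,r]\odot I_u$ form a subdivision of $B(k,k;k)$, a contradiction.
\end{subproof}

For each $z$ of depth $k$, choose a deepest descendant $p_z$ of $z$. It is a leaf. Set $P_z=T[p_z,r]$ and $Y_z=M_z\cap V(P_z)$, and let $U=M\setminus\bigcup_z Y_z$.

\begin{claim}\label{cl:U}
$\chi(U)\leq k-2$.
\end{claim}

\begin{subproof}
Let $u,v\in U$ with $u$ an ancestor of $v$, and let $x$ be a vertex of $T[v,u]$. Then $h(x)\geq h(u)$ and $\lambda(x)\geq\lambda(v)$, so $x\in M$. Moreover $x$ lies on no $P_z$, for otherwise so would its ancestor $u$. Thus $x\in U$. By (a), it suffices to show that $H[U]$ has no descending dipath with $k-1$ vertices.

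Suppose that $Q$ is such a dipath, say from $u$ to $v$. By Claim~\ref{cl:apart}, it lies in a single set $M_z$. Let $\ell$ be a leaf that is a descendant of $u$, and let $y$ be the first vertex of $T[v,r]$ on $P_z$. Since $z$ lies on both dipaths, $h(y)\geq k$. The dipath
$$Q'=T[\ell,u]\odot Q\odot T[v,y]$$
is descending, has length at least $k-1$, and meets $P_z$ only at $y$. As $\ell$ is a descendant of $z$, we have $h(p_z)\geq h(\ell)\geq h(y)+k-1$. Hence $(r,\ell)\odot Q'$, $(r,p_z)\odot T[p_z,y]$ and $T[y,r]$ form a subdivision of $B(k,k;k)$, a contradiction.
\end{subproof}

It remains to colour $Z$ and the sets $Y_z$. The next claim restricts the way in which chords of $P_z$ can cross.

\begin{claim}\label{cl:cross}
Let $a,b,c\in Y_z$ and $d\in V(H-r)$ be such that $h(a)-h(b)$, $h(b)-h(c)$ and $h(c)-h(d)$ are all at least $k$. If $a$ is adjacent to $c$, then $b$ is not adjacent to $d$.
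\end{claim}

\begin{subproof}
Suppose that both pairs are adjacent. If $db$ is an arc, then $d$ is an ancestor of $b$, and so lies on $P_z$. We distinguish four cases according to the directions of the two arcs.
\begin{itemize}
\item If $ac$ and $bd$ are arcs, let $y$ be the first common vertex of $T[c,r]$ and $T[d,r]$. Take $(a,c)\odot T[c,y]$, \ $T[a,b]\odot(b,d)\odot T[d,y]$ \ and \ $T[y,r]\odot I_a$.
\item If $ca$ and $db$ are arcs, take $(c,a)\odot T[a,b]$, \ $T[c,d]\odot(d,b)$ \ and \ $T[b,c]$.
\item If $ac$ and $db$ are arcs, take $(d,b)\odot T[b,c]$, \ $T[d,r]\odot I_a\odot(a,c)$ \ and \ $T[c,d]$.
\item If $ca$ and $bd$ are arcs, take $T[b,c]\odot(c,a)$, \ $(b,d)\odot T[d,r]\odot I_a$ \ and \ $T[a,b]$.
\end{itemize}
In each case, a comparison of depths (and, in the first case, the choice of $y$) shows that the three dipaths are internally disjoint. Each has length at least $k$, because it contains either $I_a$ or a dipath of $T$ whose ends differ in depth by at least $k$. So they form a subdivision of $B(k,k;k)$, a contradiction.
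\end{subproof}

\begin{claim}\label{cl:spine}
$\chi(Z\cup\bigcup_z Y_z)\leq 4k-1$.
\end{claim}

\begin{subproof}
Colour each vertex of $Z$ with its depth. By Claim~\ref{cl:apart}, we may extend this colouring to each $Y_z$ separately. We show by induction on $|Y|$ that it extends to $Z\cup Y$, with colours in $\{1,\dots,4k-1\}$, for every $Y\subseteq Y_z$.

Let $Y$ be non-empty. Its vertices have distinct depths, all greater than those occurring in $Z$. Thus, in any extension, vertices of equal depth have the same colour. It is therefore enough to find a vertex $b\in Y$ whose neighbours in $Z\cup Y$ have at most $4k-2$ different depths: we then colour $Y\setminus\{b\}$ by induction, and a colour remains available for $b$.

List $Y$ as $y_1,\dots,y_q$ by decreasing depth. Call a pair $(i,j)$ {\it long} if $j-i\geq 2k$ and $y_i$ is adjacent to $y_j$. If there is no long pair, then $y_q$ has at most $2k-1$ neighbours in $Y$. Since $Z$ accounts for at most $2k-2$ depths, we can take $b=y_q$.

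Otherwise, choose a long pair $(i,j)$ with $j$ minimum, and set $a=y_i$, $b=y_{j-k}$ and $c=y_j$. By the minimality of $j$, the vertex $b$ has at most $2k-1$ neighbours among $y_1,\dots,y_{j-k-1}$. It has at most $k$ neighbours among $y_{j-k+1},\dots,y_j$. Any other neighbour $d\in Z\cup Y$ satisfies $h(d)<h(c)$, and also $h(d)>h(c)-k$ by Claim~\ref{cl:cross}. Altogether, at most $(2k-1)+k+(k-1)=4k-2$ depths occur.
\end{subproof}

Using disjoint sets of colours for $A$, for $U$ and for $Z\cup\bigcup_z Y_z$, we obtain
\[
\chi(H-r)\leq (k-1)+(k-2)+(4k-1)=6k-4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $D$ be a $B(k,k;k)$-subdivision-free strong digraph. We construct strong sets $R_0\subseteq R_1\subseteq\cdots$, where $R_0$ consists of a single vertex.

Let $i$ be odd, and let $r$ be the vertex of $D/R_{i-1}$ corresponding to $R_{i-1}$. By Lemma~\ref{lem:final}, the strong digraph $D/R_{i-1}$ has a final in-tree $T$ with root $r$. Let $W_i$ be the set of vertices other than $r$ that lie on $T[x,r]$ for some $x\in N^+(R_{i-1})$, and set $R_i=R_{i-1}\cup W_i$. Then $R_i$ is strong and contains $N^+(R_{i-1})$.

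The set $W_i\cup\{r\}$ is closed under taking ancestors. Hence the restriction of $T$ to this set is a final in-tree of the subdigraph of $D/R_{i-1}$ that it induces. All leaves of the restriction are in $N^+(R_{i-1})$, so this subdigraph is a funnel. By Lemmas~\ref{lem:contract} and~\ref{lem:funnel}, $\chi(W_i)\leq 6k-4$.

For even $i\geq 2$, we carry out the same construction in the converse of $D$. It yields a strong set $R_i=R_{i-1}\cup W_i$ containing $N^-(R_{i-1})$, with $\chi(W_i)\leq 6k-4$.

One of $i+1$ and $i+2$ is odd and the other is even, so every neighbour of a vertex of $R_i$ lies in $R_{i+2}$. As $D$ is connected, the union of the $R_i$ is $V(D)$. Lemma~\ref{lem:layers} with $p=2$ now gives $\chi(D)\leq 3(6k-4)=18k-12$. \qed

\section{Oriented cycles}\label{sec:cycles}

We now prove Theorem~\ref{th:cycle}. Here each layer carries a partial order. We cross the layer from a minimal vertex to a maximal one along an oriented path, which is built one block at a time. Each block costs a number of colours proportional to its length.

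\subsection{Scaffolds and zigzags}

A {\it scaffold} is a digraph $H$ equipped with an acyclic spanning subdigraph $G$ such that any two adjacent vertices of $H$ are joined by a dipath of $G$, in one direction or the other. We write $u\preceq v$ if $G$ has a $(u,v)$-dipath. This is a partial order in which adjacent vertices are comparable, and the words {\it minimal}, {\it maximal} and {\it greatest} refer to it.

For $X\subseteq V(H)$, let $\down X$ be the set of vertices $u$ such that $u\preceq v$ for some $v\in X$. We call $X$ a {\it down-set} if $\down X=X$. If $X=S'\setminus S$ for down-sets $S\subseteq S'$, then $X$ contains every dipath of $G$ whose ends are in $X$. Hence $H[X]$, equipped with $G[X]$, is a scaffold with the induced order. For such a set $X$, let $\Top_k(X)$ be the set of vertices $v\in X$ such that every dipath of $G[X]$ starting at $v$ has length less than $k$. The length of a longest such dipath is a proper colouring, so
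\begin{equation}\label{eq:top}
\chi(\Top_k(X))\leq k .
\end{equation}

Let $k\geq 1$. A {\it $k$-zigzag} from $a$ to $b$ is an oriented path of $H$ which, traversed from $a$ to $b$, consists of zero or more forward arcs, then at least $k$ backward arcs, then zero or more forward arcs. The proof of the next lemma is modelled on the decomposition of series-parallel networks, which Duffin~\cite{Duf} characterised by the absence of a Wheatstone bridge.

\begin{lemma}\label{lem:greatest}
Let $H$ be a scaffold with a greatest vertex $t$. If there is no $k$-zigzag from a minimal vertex to $t$, then $\chi(H)\leq 3k$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $|X|$. The lemma is the case $S=\emptyset$, $S'=V(H)$.
\begin{quote}
\it If $S\subseteq S'$ are down-sets, then $X=S'\setminus S$ can be partitioned into three (possibly empty) $k$-colourable sets $V_1,V_2,V_3$ such that no vertex of $V_1$ has a neighbour in $S$, and no vertex of $V_2$ has a neighbour outside $S'$.
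\end{quote}

Assume that $X\neq\emptyset$. Let $E$ be the set of vertices of $X$ that are minimal in $H$ or have a neighbour in $S$. Every minimal vertex of $X$ is in $E$, so $E\neq\emptyset$. Set
$$S_2=S\cup\down E,\qquad Z=\Top_k(S_2\setminus S),\qquad S_1=S_2\setminus Z .$$
Then $S\subseteq S_1\subseteq S_2\subseteq S'$ are down-sets, and $Z$ is non-empty. Thus $X$ is partitioned into $X'=S_1\setminus S$, $Z$ and $X''=S'\setminus S_2$. Since $E\subseteq S_2$, no vertex of $X''$ has a neighbour in $S$.

\begin{claim}\label{cl:sep}
No vertex of $X'$ has a neighbour outside $S_2$.
\end{claim}

\begin{subproof}
Suppose that $u\in X'$ is adjacent to $d\notin S_2$. Let $Q$ be a longest dipath of $G[S_2\setminus S]$ starting at $u$. It has length at least $k$, and its terminal vertex $z$ is maximal in $S_2\setminus S$, so $z\in E$. As $z$ is not minimal in $H$, it has a neighbour $a\in S$.

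Follow a dipath of $G$ from a minimal vertex of $H$ to $a$, then an arc joining $a$ and $z$, then $Q$ backwards, then an arc joining $u$ and $d$, and finally a dipath of $G$ from $d$ to $t$. The three dipaths lie in $S$, in $S_2\setminus S$ and outside $S_2$ respectively, so we obtain a path. Whatever the directions of the two joining arcs, this path is a $k$-zigzag, a contradiction.
\end{subproof}

The induction hypothesis, applied to $S\subseteq S_1$ and to $S_2\subseteq S'$, gives partitions $(V'_1,V'_2,V'_3)$ of $X'$ and $(V''_1,V''_2,V''_3)$ of $X''$. Set
$$V_1=V'_1\cup V''_3,\qquad V_2=V'_3\cup V''_2,\qquad V_3=V'_2\cup Z\cup V''_1 .$$
By Claim~\ref{cl:sep}, no arc joins $X'$ and $X''$. By the induction hypothesis, no arc joins $Z$ and $V'_2\cup V''_1$. Together with~\eqref{eq:top}, this shows that the three sets are $k$-colourable. Neither $V'_1$ nor $X''$ has a vertex with a neighbour in $S$, and neither $X'$ nor $V''_2$ has a vertex with a neighbour outside $S'$. So the partition is as required.
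\end{proof}

The following lemma will supply the backward blocks.

\begin{lemma}\label{lem:peel}
Let $H$ be a scaffold and $k\geq 1$. There is a down-set $X$ with $\chi(X)\leq 8k$ such that, for every minimal vertex $b$ of $H-X$, the digraph $H[X\cup\{b\}]$ contains a $k$-zigzag from a minimal vertex of $H$ to $b$.
\end{lemma}

\begin{proof}
Take a longest sequence $x_1,\dots,x_q$ of distinct vertices such that, for each $j$, the set $X_j=\{x_1,\dots,x_j\}$ is a down-set and $H[X_j]$ has no $k$-zigzag from a minimal vertex of $H$ to $x_j$. Let $X=X_q$. No minimal vertex of $H-X$ can be appended to the sequence, so $X$ has the required zigzags. It remains to bound $\chi(X)$.

Since $\down\{x_j\}\subseteq X_j$, Lemma~\ref{lem:greatest} gives
\begin{equation}\label{eq:principal}
\chi(\down\{x\})\leq 3k\quad\text{for every } x\in X .
\end{equation}

Let $S_0$ be the set of minimal vertices of $X$, which is a stable set. For $i\geq 0$, let $E_i$ be the set of vertices of $X\setminus S_i$ with a neighbour in $S_i$, and set $S_{i+1}=S_i\cup\down E_i$. The $S_i$ are down-sets. Their union is $X$, because every minimal vertex of $X\setminus S_i$ is in $E_i$. By Lemma~\ref{lem:layers} applied to $H[X]$ with $p=1$, it suffices to prove that each layer $L=S_{i+1}\setminus S_i$ satisfies $\chi(L)\leq 4k$.

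For each non-maximal vertex $v$ of $L$, select the first arc of a longest dipath of $G[L]$ starting at $v$. Following selected arcs from any $v\in L$, we trace a longest dipath $Q_v$ of $G[L]$ starting at $v$. Its terminal vertex $t(v)$ is maximal in $L$, and so belongs to $E_i$. If $t(u)\neq t(v)$, then $Q_u$ and $Q_v$ are disjoint. Set $Z=\Top_k(L)$.

\begin{claim}\label{cl:same}
If $u,v\in L\setminus Z$ are adjacent, then $t(u)=t(v)$.
\end{claim}

\begin{subproof}
Suppose not. By symmetry, we may assume that $t(u)=x_l$ and $t(v)=x_j$ with $l<j$. Let $a\in S_i$ be a neighbour of $x_l$. These two vertices are comparable, and $x_l$ is not in the down-set $S_i$, so $a\preceq x_l$.

Follow a dipath of $G$ from a minimal vertex of $H$ to $a$, then an arc joining $a$ and $x_l$, then $Q_u$ backwards, then an arc joining $u$ and $v$, and finally $Q_v$. The first dipath lies in $S_i$, and $Q_u$ has length at least $k$, so this is a $k$-zigzag ending at $x_j$. All its vertices are in $\down\{x_l,x_j\}\subseteq X_j$, contrary to the choice of the sequence.
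\end{subproof}

By Claim~\ref{cl:same}, each connected component of $H[L\setminus Z]$ is contained in $\down\{x\}$ for some $x\in X$. Hence $\chi(L)\leq k+3k$ by~\eqref{eq:top} and~\eqref{eq:principal}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cycle}}

If $C$ is a directed cycle, the result follows from Theorem~\ref{thm:bondy}. Otherwise, traverse $C$ in a direction in which at most $n/2$ arcs are backward. Let $f_1,b_1,\dots,f_m,b_m$ be the lengths of its blocks in this order, where the $f_i$ correspond to forward blocks and the $b_i$ to backward ones. Then
\begin{equation}\label{eq:cost}
\sum_{i=1}^m (f_i+8b_i)=n+7\sum_{i=1}^m b_i\leq \frac{9n}{2}.
\end{equation}

Let $D$ be a $C$-subdivision-free strong digraph, and let $R$ be a non-empty strong set. Consider the acyclic subdigraphs of $D-R$ in which every source is in $N^+(R)$ and every sink is in $N^-(R)$; the empty digraph is one of them. Let $G$ be such a subdigraph that is maximal under inclusion. Set $W=V(G)$ and $H=D[W]$. Every vertex of $G$ lies on a dipath from a source to a sink, so $R\cup W$ is strong.

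\begin{claim}\label{cl:scaffold}
The set $W$ contains $N^+(R)\cup N^-(R)$, and $H$, equipped with $G$, is a scaffold.
\end{claim}

\begin{subproof}
Suppose that $v\in N^+(R)\setminus W$. Take a shortest dipath of $D$ from $v$ to $R\cup W$, and delete its terminal vertex if that vertex is in $R$. Adding the resulting dipath to $G$ creates no directed cycle and preserves the conditions on sources and sinks. This contradicts the maximality of $G$. The argument for $N^-(R)$ is symmetric.

If $uv$ is an arc of $H$ that is not in $G$, then by maximality $G+uv$ has a directed cycle. So $G$ has a $(v,u)$-dipath.
\end{subproof}

\begin{claim}\label{cl:layer}
$\chi(W)\leq 9n/2$.
\end{claim}

\begin{subproof}
Starting from $H_0=H$, we define scaffolds $H_j=H_{j-1}-X_j$, where $X_j$ is a down-set of $H_{j-1}$ chosen by one of two operations.
\begin{itemize}
\item In a {\it forward step}, $X_j$ is the set of minimal vertices of $H_{j-1}$. It is stable, and every minimal vertex of $H_j$ has an in-neighbour in it.
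\item In a {\it $k$-step}, $X_j$ is given by Lemma~\ref{lem:peel} applied to $H_{j-1}$. Thus $\chi(X_j)\leq 8k$.
\end{itemize}
For $i=1,\dots,m$ in turn, perform $f_i$ forward steps and then one $b_i$-step. Let $H_s$ be the last scaffold obtained. If $H_s$ is empty, the claim follows from~\eqref{eq:cost}.

Suppose that $H_s$ has a minimal vertex $v_s$. For $j=s,\dots,1$, there is a path $Q_j$ from a minimal vertex $v_{j-1}$ of $H_{j-1}$ to $v_j$ with $V(Q_j)\setminus\{v_j\}\subseteq X_j$, which is a forward arc if step $j$ is a forward step, and a $k$-zigzag if it is a $k$-step. The sets $X_j$ are pairwise disjoint, so $Q_1\odot\cdots\odot Q_s$ is an oriented path.

Extend this path by a dipath of $G$ from $v_s$ to a sink $w$ of $G$; this dipath lies in $H_s$. The vertex $v_0$ is a source of $G$, so $v_0\in N^+(R)$ and $w\in N^-(R)$. As $R$ is strong, there is a $(w,v_0)$-dipath whose internal vertices form a non-empty subset of $R$. Adding it closes an oriented cycle. This cycle has exactly $2m$ blocks, alternately forward and backward, of lengths at least $f_1,b_1,\dots,f_m,b_m$. It is therefore a subdivision of $C$, a contradiction.
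\end{subproof}

Let $R_0$ consist of a single vertex. For $i\geq 0$, set $R_{i+1}=R_i\cup W$, where $W$ is constructed as above from $R=R_i$. By Claim~\ref{cl:scaffold}, every neighbour of a vertex of $R_i$ lies in $R_{i+1}$, and so the union of the $R_i$ is $V(D)$. Claim~\ref{cl:layer} and Lemma~\ref{lem:layers} with $p=1$ give $\chi(D)\leq 9n$. \qed

\end{document}
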